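\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\ball}{\mathbf B^d}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Per}{Per}

\title{Ball's volume ratio theorem for log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ball's theorem states that simplices have the largest volume ratio among convex bodies. We prove its sharp functional counterpart. Let the role of the unit ball be played by any function $w(x)=\rho(|x|^2)$ of bounded support, with $\rho$ non-increasing and log-concave. Then the ratio of the integral of a log-concave function to that of its John function is largest for
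\[
e^{-(x_1+\dots+x_d)}\,\chi_{[0,\infty)^d}(x),
\]
whatever $w$ is. For continuous $w$ the maximizer is unique up to position. As a consequence, we obtain a sharp reverse isoperimetric inequality for each of the corresponding functional surface areas. We also find the optimal bound on the height of a function in John's position.
\end{abstract}
\maketitle

\section{Introduction}

John's description of the largest ellipsoid in a convex body has two classical consequences. One is the inclusion $\ball\subset K\subset d\cdot\ball$. The other is the following theorem of Ball \cite{Ball91}, which is the source of the reverse isoperimetric inequality. The equality case is due to Barthe \cite{Barthe}.

\begin{prp}\label{prp:ball}
Among convex bodies in $\R^d$, the ratio of the volume of a body to that of its John ellipsoid is maximal exactly for simplices.
\end{prp}

The John ellipsoid was carried over to log-concave functions in \cite{AGJV,IN22,IN23}, and a functional form of the inclusion was found by Ivanov \cite{Iv}. This paper deals with the second consequence.

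A log-concave function is \emph{proper} if it is upper semi-continuous and its integral is finite and positive. A \emph{position} of a function $w$ is a function $\alpha\,w(Ax+a)$ with $A$ non-singular, $a\in\R^d$ and $\alpha>0$. A \emph{John function} of $f$ with respect to $w$ is a position $g$ of $w$ of the largest integral subject to $g\le f$. It exists whenever $f$ and $w$ are proper and $w$ has bounded support \cite[Lemma 2.1]{Iv}. The analogue of the volume ratio is
\[
R_w(f)=\int_{\R^d}f\Big/\int_{\R^d}g .
\]

No single function $w$ is the canonical substitute for the ball. The indicator function $\chi_{\ball}$ was used in \cite{AGJV}. The powers $\hbar^s$, $s>0$, of the height function $\hbar(x)=\sqrt{(1-|x|^2)_+}$ were used in \cite{IN22}. Our class contains all of these, as well as truncated Gaussians and the standard smooth bump.

\begin{dfn}
A function $w$ on $\R^d$ is \emph{admissible} if $w(x)=\rho(|x|^2)$, where $\rho\colon[0,\infty)\to[0,\infty)$ is non-increasing, upper semi-continuous and log-concave, is positive on $[0,1)$, and vanishes on $(1,\infty)$.
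\end{dfn}

Our main result says that the worst function does not depend on this choice. Set
\[
E(x)=e^{-(x_1+\dots+x_d)}\,\chi_{[0,\infty)^d}(x).
\]

\begin{thm}\label{thm:main}
Let $w$ be admissible, and let $f$ be a proper log-concave function on $\R^d$. Then
\[
R_w(f)\le R_w(E).
\]
If equality holds, then the epigraph of $-\ln f$ is a simplicial cone. If $w$ is continuous, then equality holds if and only if $f$ is a position of $E$.
\end{thm}

The case $w=\chi_{\ball}$ is due to Alonso-Guti\'errez, Gonz\'alez Merino, Jim\'enez and Villa \cite[Theorem 1.2]{AGJV}. There the John function is an ellipsoid in a single level set, and the maximizers are the functions $e^{-\|x\|_\Delta}$ for all simplices $\Delta$ containing the origin. By comparison with that case, Ivanov and Nasz\'odi \cite[Corollary 6.1]{IN22} obtained $R_{\hbar^s}(f)\le(\Theta_s\sqrt d)^d$. As far as we know, the maximum of $R_w$ has not been determined for any non-constant profile $\rho$.

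Theorem \ref{thm:main} differs from Proposition \ref{prp:ball} in that the symmetry is broken. For continuous $w$, the cone over a centered regular simplex is not extremal. The extremal function touches its John function at $d$ points on the boundary of the support and at one interior point. For this reason we do not feed John's decomposition of the identity into the Brascamp--Lieb inequality, as Ball does. We apply that inequality to a second decomposition, which does not depend on $w$. The main step, Lemma \ref{lem:key}, is a sharp comparison between the two.

For powers of the height function all constants can be computed. Write $G(t)=(t+1)^{t+1}/t^t$, with $G(0)=1$.

\begin{thm}\label{thm:explicit}
Let $s>0$, and let $\hbar^s$ be the John function, with respect to $\hbar^s$, of a proper log-concave function $f$ on $\R^d$. Then
\begin{equation}\label{eq:integral}
\int_{\R^d}f\le e^d\sqrt{\frac{G(d+s)}{G(s)}}
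\end{equation}
and
\begin{equation}\label{eq:height}
\|f\|_\infty\le e^d\left(\frac{s(d+s+1)}{(s+1)(d+s)}\right)^{s/2}.
\end{equation}
Both bounds are attained by a position of $E$. If $f$ is even and $s\le1$, then
\begin{equation}\label{eq:even}
\int_{\R^d}f\le\frac{(2e)^d\,d!\,s^{s/2}}{d^{d/2}(d+s)^{(d+s)/2}},
\end{equation}
and this is attained by a position of $e^{-\|x\|_\infty}$. For every $s>1$, inequality \eqref{eq:even} fails in high dimensions.
\end{thm}

For $s=1$, inequality \eqref{eq:height} reads $\|f\|_\infty\le e^d\sqrt{(d+2)/(2d+2)}$. This answers the question raised in \cite[Subsection 5.2]{Iv}, where the bound $e^d-\epsilon_d$ was proved.

We turn to the isoperimetric consequence. For $f=e^{-\psi}$ with support $D$, put
\[
S_w(f)=\int_D\Phi_w(|\nabla\psi|)\,f\,dx+\int_{\partial D}f\,d\mathcal H^{d-1},
\qquad
\Phi_w(t)=\sup_{x\in\supp w}\bigl(t|x|+\ln w(x)\bigr).
\]
This is the functional surface area of $f$ relative to $w$, studied by Colesanti and Fragal\`a \cite{CF} and by Rotem \cite{Rotem}. For $w=\chi_{\ball}$ it is the total variation $\Per(f)$. For $w=e^{\hbar}\chi_{\ball}$ the first integrand is $\sqrt{f^2+|\nabla f|^2}$. For a probability density $f$, let $h(f)=-\int f\ln f$ and $f_T(x)=|\det T|\,f(Tx)$.

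\begin{thm}\label{thm:iso}
For every admissible $w$ and every proper log-concave probability density $f$ on $\R^d$,
\[
\inf_{T\in GL(d)}\bigl(S_w(f_T)+h(f_T)\bigr)\le\inf_{T\in GL(d)}\bigl(S_w(E_T)+h(E_T)\bigr).
\]
In particular, some linear image of $f$ satisfies the sharp inequality
\begin{equation}\label{eq:per}
\Per(f_T)\,e^{h(f_T)/d}\le e\sqrt d\,(d+1)^{\frac{d+1}{2d}}.
\end{equation}
\end{thm}

For $f$ proportional to $e^{-\|x\|_K}$, inequality \eqref{eq:per} is exactly Ball's reverse isoperimetric inequality for $K$. A bound $\Per(f)\le Cd$, with an unspecified constant, is known in the isotropic position; see \cite{EK,EGT}.

\subsection{Notations}
We write $\supp f=\{f>0\}$, and $C_f=\{(x,t)\in\R^{d+1}:t\ge-\ln f(x)\}$ for the epigraph of $-\ln f$. For proper $f$ it is a closed convex set, and $\int f=\int_{C_f}e^{-t}\,dx\,dt$. The standard basis is $e_1,e_2,\dots$, and $\one=e_1+\dots+e_d$. We write $T\succ0$ for a positive definite matrix and use the convention $0\ln0=0$. The function $w$ is admissible throughout.

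\section{John functions and supporting half-spaces}

In this section, we replace the condition $g\le f$ by finitely many linear inequalities.

\subsection{Supporting conditions}
For $v\in\R^d$ and $p\ge0$, let
\[
H(v,p)=\sup_{x\in\supp w}\bigl(\iprod vx+p\ln w(x)\bigr).
\]
This function is convex and positively homogeneous, and it depends on $v$ only through $|v|$. It satisfies $H(v,0)=|v|$ and $H(v,p)\le|v|+p\ln w(0)$. Being also lower semi-continuous, it is continuous on $\R^d\times[0,\infty)$.

Since $w$ is radial, each of its positions can be written as
\begin{equation}\label{eq:position}
g(x)=e^{-\tau}w\bigl(T^{-1}(x-a)\bigr),\qquad T\succ0,
\end{equation}
and then $\int g=e^{-\tau}\det T\int w$. The inequality $g\le f$ means that $(a+Tx,\tau-\ln w(x))\in C_f$ for all $x\in\supp w$. Equivalently,
\begin{equation}\label{eq:support}
\ell(a,\tau)\ge H(Tv,p)
\end{equation}
for every affine function $\ell(x,t)=b-\iprod vx+pt$ that is non-negative on $C_f$. Such a function necessarily has $p\ge0$.

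\begin{dfn}
A \emph{system} $Z$ is a finite sequence of non-zero vectors $z_i=(v_i,p_i)\in\R^d\times[0,\infty)$ that span $\R^{d+1}$ and satisfy $\sum_iz_i=e_{d+1}$. Its \emph{John value} is
\[
J(Z)=\sup_{T\succ0}\Bigl(\ln\det T-\sum_iH(Tv_i,p_i)\Bigr).
\]
\end{dfn}

By the polar decomposition, the supremum may as well be taken over all non-singular $T$, with $|\det T|$ in place of $\det T$. It is attained, because $H(v,p)\ge|v|/2+p\ln w(e_1/2)$.

The next lemma is the convex programming form of John's condition; compare \cite{IN23}.

\begin{lem}\label{lem:certificate}
Let \eqref{eq:position} be a John function of $f$. Then there are a system $Z$ and numbers $b_i$ such that the functions $\ell_i(x,t)=b_i-\iprod{v_i}x+p_it$ are non-negative on $C_f$, no two of them are proportional, and
\[
\ln\det T-\tau=J(Z)+\sum_ib_i .
\]
\end{lem}

\begin{proof}
Let $\mathcal L$ be the compact set of affine functions that are non-negative on $C_f$ and satisfy $b^2+|v|^2+p^2=1$. The triple $(T,a,\tau)$ maximizes the concave function $\ln\det T-\tau$ under the convex constraint
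\[
\max_{\ell\in\mathcal L}\bigl(H(Tv,p)-\ell(a,\tau)\bigr)\le0 .
\]
The constraint is strict if $(a,\tau-\ln w(0))$ is an interior point of $C_f$ and $T$ is small. Hence the Kuhn--Tucker theorem applies.

The subdifferential of a maximum over a compact, continuously parametrized family of convex functions is the convex hull of the subdifferentials of the active ones \cite[Chapter D]{HL}. Absorbing the multipliers by homogeneity, we get finitely many $\ell_i$, non-negative on $C_f$ and giving equality in \eqref{eq:support}, such that our triple maximizes
\[
\ln\det T-\tau+\sum_i\bigl(\ell_i(a,\tau)-H(Tv_i,p_i)\bigr)
\]
over all $T\succ0$, $a$ and $\tau$. Proportional $\ell_i$ can be merged. A positive constant is never active, so $z_i\ne0$.

Boundedness in $(a,\tau)$ gives $\sum v_i=0$ and $\sum p_i=1$. Boundedness in $T$ shows that the $v_i$ span $\R^d$. Thus $Z$ is a system, and the maximum equals $J(Z)+\sum b_i$.
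\end{proof}

\subsection{Powers of the height function}
For $w=\hbar^s$ we will also use the following criterion, which combines Theorem 5.1 and Corollary 3.1 of \cite{IN22}.

\begin{prp}\label{prp:IN}
Let $s>0$, and let $f\ge\hbar^s$ be a proper log-concave function. Then $\hbar^s$ is the John function of $f$ if and only if there are points $u_i\in\ball$ and weights $c_i>0$ such that, with $r_i=|u_i|$ and $h_i=\hbar(u_i)$,
\begin{equation}\label{eq:john}
\sum_ic_i\,u_i\otimes u_i=\id_d,\qquad\sum_ic_ih_i^2=s,\qquad\sum_ic_iu_i=0,
\end{equation}
and
\begin{equation}\label{eq:tangent}
\iprod{u_i}x\le r_i^2+h_i^2\Bigl(\frac ts+\ln h_i\Bigr)\qquad\text{for all }(x,t)\in C_f\text{ and all }i.
\end{equation}
\end{prp}

Taking traces shows that $\sum c_ir_i^2=d$ and $\sum c_i=d+s$.

\section{Properties of decompositions of the identity}

Fix a system $Z$. We attach to it one determinant, which bounds the integral from above and the John value from below.

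\subsection{A second decomposition}
We use the position introduced by Lewis \cite{Lewis}. Let $B$ maximize $\ln|\det B|-\sum|Bz_i|$ over non-singular matrices of order $d+1$. Put
\[
\omega_i=|Bz_i|,\qquad\theta_i=\frac{Bz_i}{\omega_i},\qquad A=\sum_i\frac{z_i\otimes z_i}{\omega_i}.
\]
The first order condition is $BAB^{\top}=\id_{d+1}$. Therefore
\begin{equation}\label{eq:lewis}
\sum_i\omega_i\,\theta_i\otimes\theta_i=\id_{d+1},\qquad\sum_i\omega_i=d+1,\qquad|\det B|=(\det A)^{-1/2}.
\end{equation}

The following case of the Brascamp--Lieb inequality is the one behind Proposition \ref{prp:ball}. We need the equality case with shifts, so a proof is included in Appendix \ref{sec:BL}.

\begin{lem}\label{lem:BL}
Let unit vectors $\theta_1,\dots,\theta_m\in\R^n$ and positive weights $\omega_i$ satisfy $\sum\omega_i\theta_i\otimes\theta_i=\id_n$. Let $\lambda_i(y)=\iprod{\theta_i}y+a_i$ be distinct affine functions, and let $\Omega=\{y:\lambda_i(y)>0\text{ for all }i\}$. Then
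\[
\int_\Omega e^{-\sum\omega_i\lambda_i(y)}\,dy\le1,
\]
and equality implies $m=n$.
\end{lem}

\begin{lem}\label{lem:upper}
In the setting of Lemma \ref{lem:certificate},
\[
\int_{\R^d}f\le e^{\sum b_i}(\det A)^{-1/2}.
\]
If equality holds, then $Z$ consists of $d+1$ vectors and $C_f=\bigcap_i\{\ell_i\ge0\}$.
\end{lem}

\begin{proof}
Since $\sum\ell_i(x,t)=t+\sum b_i$, we have
\[
\int_{\R^d}f=\int_{C_f}e^{-t}\le e^{\sum b_i}\int_{\bigcap\{\ell_i\ge0\}}e^{-\sum\ell_i}.
\]
The substitution $(-x,t)=B^{\top}y$ has Jacobian $|\det B|$ and turns $\ell_i$ into $\omega_i\bigl(\iprod{\theta_i}y+b_i/\omega_i\bigr)$. Now apply Lemma \ref{lem:BL} and \eqref{eq:lewis}.
\end{proof}

\subsection{Comparison with the John value}
For $\beta>0$, define
\[
N(\beta)=\sup_{x\in\supp w}\Bigl(\ln w(x)+\frac\beta2|x|^2\Bigr),
\qquad
L(\beta)=\frac12\max_{\gamma>0}\Bigl(d\ln\gamma+\ln\frac\beta{d\gamma+\beta}-d\gamma-d\Bigr).
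\]
The maximum is attained at the only positive root $\gamma=\gamma(\beta)$ of
\begin{equation}\label{eq:gamma}
\frac1\gamma=1+\frac1{d\gamma+\beta}.
\end{equation}
The constant in our inequalities is
\[
\kappa=\kappa(w)=\sup_{\beta>0}\bigl(L(\beta)-N(\beta)\bigr).
\]

\begin{lem}\label{lem:key}
Every system satisfies $J(Z)+\frac12\ln\det A\ge\kappa$.
\end{lem}

\begin{proof}
Fix $\beta>0$, and let $\gamma=\gamma(\beta)$. Let $c>0$ and $c\ge\beta p$. Combining $\iprod vx\le|v|^2/(2c)+c|x|^2/2$ with $\ln w(x)\le N(\beta)-\beta|x|^2/2$ and $|x|\le1$, we get
\begin{equation}\label{eq:majorant}
H(v,p)\le\frac{|v|^2}{2c}+\frac{c-\beta p}2+pN(\beta).
\end{equation}
We apply this with the weights
\[
c_i=\max\{\gamma\omega_i,\ \beta p_i\}.
\]
Set
\[
\sigma=\sum_ic_i,\qquad M=\sum_i\frac{v_i\otimes v_i}{c_i},\qquad\widehat M=\sum_i\frac{z_i\otimes z_i}{c_i}.
\]
For $T=M^{-1/2}$ we have $\sum|Tv_i|^2/c_i=d$. So \eqref{eq:majorant} and $\sum p_i=1$ give
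\begin{equation}\label{eq:J}
2J(Z)\ge-\ln\det M-d-\sigma+\beta-2N(\beta).
\end{equation}

\noindent\textit{Step 1: From $M$ to $\widehat M$.}
Let $y=\widehat M^{-1}e_{d+1}$. Since $e_{d+1}=\sum z_i$, the Cauchy--Schwarz inequality yields
\[
\iprod{e_{d+1}}y^2\le\sigma\sum_i\frac{\iprod{z_i}y^2}{c_i}=\sigma\iprod{e_{d+1}}y .
\]
By Cramer's rule, $\iprod{e_{d+1}}y=\det M/\det\widehat M$. Hence
\begin{equation}\label{eq:step1}
\det M\le\sigma\det\widehat M.
\end{equation}

\noindent\textit{Step 2: From $\widehat M$ to $A$.}
Put $\eta_i=\gamma\omega_i/c_i\in(0,1]$ and $\eta=\sum p_i\eta_i$. Then $A-\gamma\widehat M$ is positive semi-definite, so all eigenvalues of $\gamma A^{-1/2}\widehat MA^{-1/2}$ lie in $(0,1]$. The smallest one is at most
\[
\frac{\gamma\langle\widehat Me_{d+1},e_{d+1}\rangle}{\iprod{Ae_{d+1}}{e_{d+1}}}
=\frac{\sum p_i\,(p_i/\omega_i)\,\eta_i}{\sum p_i\,(p_i/\omega_i)}\le\eta .
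\]
The last inequality is Chebyshev's sum inequality for the probability weights $p_i$; it applies because $\eta_i$ is a non-increasing function of $p_i/\omega_i$. Thus
\begin{equation}\label{eq:step2}
\det\widehat M\le\gamma^{-(d+1)}\eta\det A.
\end{equation}

\noindent\textit{Step 3: Eliminating $\eta$.}
Observe that $\min\{\gamma\omega_i,\beta p_i\}=\beta p_i\eta_i$. By \eqref{eq:lewis},
\[
\sigma=\gamma(d+1)+\beta-\beta\eta=\sigma_0-\delta,
\qquad\text{where}\quad\sigma_0=d\gamma+\beta,\quad\delta=\beta\eta-\gamma .
\]
The concavity of the logarithm and \eqref{eq:gamma} give
\[
\ln(\beta\eta)+\ln\sigma+\sigma
\le\ln\gamma+\ln\sigma_0+\sigma_0+\delta\Bigl(\frac1\gamma-\frac1{\sigma_0}-1\Bigr)
=\ln\gamma+\ln\sigma_0+\sigma_0 .
\]
Inserting \eqref{eq:step1}, \eqref{eq:step2} and this estimate into \eqref{eq:J}, we arrive at
\[
2J(Z)+\ln\det A\ge d\ln\gamma+\ln\frac\beta{\sigma_0}-d\gamma-d-2N(\beta)=2L(\beta)-2N(\beta).
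\]
It remains to take the supremum over $\beta$.
\end{proof}

\section{The extremal function}

The epigraph $C_E$ is given by $x_1\ge0,\dots,x_d\ge0$ and $t-\iprod\one x\ge0$. The corresponding system $Z_E$ consists of $(-e_1,0),\dots,(-e_d,0)$ and $(\one,1)$. The next lemma is where the log-concavity of $\rho$ matters.

\begin{lem}\label{lem:sharp}
$J(Z_E)=\kappa$.
\end{lem}

\begin{proof}
For a system of $d+1$ vectors, \eqref{eq:lewis} forces the $\theta_i$ to be orthonormal and $\omega_i=1$. Consequently,
\begin{equation}\label{eq:simplicial}
\det A=\det(z_0,\dots,z_d)^2=\det(v_1,\dots,v_d)^2 .
\end{equation}
For $Z_E$ this equals $1$, so $J(Z_E)\ge\kappa$ by Lemma \ref{lem:key}.

Conversely, fix $T\succ0$ and let $y=|T\one|>0$. The concave function $u\mapsto y\sqrt u+\ln\rho(u)$ attains its maximum $H(T\one,1)$ at some $u=r^2$. Here $r>0$, since $\ln\rho(u)\ge\ln\rho(0)-Cu$ near zero.

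Put $\beta=y/r$. The concave function $u\mapsto\beta u/2+\ln\rho(u)$ has the same one-sided derivatives at $r^2$, so it is maximal there too. Therefore
\[
H(T\one,1)=\beta r^2+\ln\rho(r^2)=N(\beta)+\frac{|T\one|^2}{2\beta}.
\]
It now suffices to show that, for all $X\succ0$,
\[
\Psi(X):=\ln\det X-\sum_{j=1}^d|Xe_j|-\frac{|X\one|^2}{2\beta}\le L(\beta).
\]
Let $\gamma=\gamma(\beta)$ and
\begin{equation}\label{eq:T0}
M_0=\frac{\id_d}\gamma+\frac{\one\otimes\one}\beta,\qquad T_0=M_0^{-1/2}.
\end{equation}
By \eqref{eq:gamma}, $|T_0e_j|^2=\gamma-\gamma^2/(d\gamma+\beta)=\gamma^2$. So the gradient of the concave function $\Psi$ at $T_0$ is $T_0^{-1}-T_0M_0=0$, and $T_0$ is a maximizer. The trace of $T_0M_0T_0=\id_d$ gives $|T_0\one|^2/\beta=d-d\gamma$. Also, $\det M_0=\gamma^{-d}(d\gamma+\beta)/\beta$. Hence
\[
\Psi(T_0)=-\frac12\ln\det M_0-\frac{d\gamma}2-\frac d2=L(\beta).\qedhere
\]
\end{proof}

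Theorem \ref{thm:main} follows from the more precise statement below.

\begin{thm}\label{thm:precise}
Every proper log-concave function $f$ satisfies
\begin{equation}\label{eq:precise}
R_w(f)\le e^{-\kappa}\Big/\int_{\R^d}w,
\end{equation}
with equality for $f=E$. In the case of equality, $C_f$ is a simplicial cone; if in addition $\rho(1)=0$, then $f$ is a position of $E$.
\end{thm}

\begin{proof}
Let \eqref{eq:position} be a John function of $f$. Lemmas \ref{lem:certificate}, \ref{lem:upper} and \ref{lem:key} give
\[
\ln\Bigl(R_w(f)\int w\Bigr)=\ln\int f-(\ln\det T-\tau)\le-\frac12\ln\det A-J(Z)\le-\kappa .
\]
If $f=E$, add up the inequalities \eqref{eq:support} for the $d+1$ facets of $C_E$. This gives $\ln\det T-\tau\le J(Z_E)=\kappa$. Since $\int E=1$, equality holds in \eqref{eq:precise}.

Suppose that equality holds for some $f$. By Lemma \ref{lem:upper}, $Z=(z_0,\dots,z_d)$ and $C_f$ is a simplicial cone. Moreover, by \eqref{eq:simplicial},
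\[
J(Z)=\kappa-\ln V,\qquad V=|\det(v_1,\dots,v_d)|.
\]
For $j\in\{0,\dots,d\}$, let $Z_j$ be the system of vectors $(v_i,\delta_{ij})$. As $\sum v_i=0$, it is the image of $Z_E$ under a linear map of $\R^d$ with determinant $\pm V$. Thus $J(Z_j)=\kappa-\ln V$ as well.

Let $T_j\succ0$ attain $J(Z_j)$, and put $X=\sum p_jT_j$. Then $(Xv_i,p_i)=\sum_jp_j(T_jv_i,\delta_{ij})$. The concavity of $\ln\det$ and the convexity of $H$ yield
\[
J(Z)\ge\ln\det X-\sum_iH(Xv_i,p_i)\ge\sum_jp_jJ(Z_j)=J(Z).
\]
Since $\ln\det$ is strictly concave, $T_j=X$ whenever $p_j>0$. Hence, for every $i$,
\begin{equation}\label{eq:linear}
H(Xv_i,p_i)=p_iH(Xv_i,1)+(1-p_i)|Xv_i| .
\end{equation}
Assume that $\rho(1)=0$ and $0<p_i<1$. The supremum defining $H(Xv_i,p_i)$ is then attained at a point $x$ with $|x|<1$. Since $Xv_i\ne0$, we have $\iprod{Xv_i}x<|Xv_i|$, and the left-hand side of \eqref{eq:linear} is strictly smaller than the right-hand side. This contradiction shows that one $p_i$ equals $1$ and the others vanish. So $C_f$ has $d$ vertical facets, which means that $f$ is a position of $E$.
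\end{proof}

\section{Inequalities for John's function}

This section contains the proof of Theorem \ref{thm:explicit}.

\subsection{The integral}\label{sec:integral}
Let $w=\hbar^s$ with $s\ge0$, where $\hbar^0=\chi_{\ball}$. Then $N(\beta)=0$ for $\beta\le s$, and $2N(\beta)=s\ln(s/\beta)+\beta-s$ for $\beta\ge s$. As $L$ is increasing, only $\beta\ge s$ is relevant. With $\sigma=d\gamma+\beta$, we have to maximize
\[
d\ln\gamma+(s+1)\ln\beta-\ln\sigma-\sigma-d+s-s\ln s .
\]
For fixed $\sigma$, the best choice is $\gamma=\sigma/(d+s+1)$ and $\beta=(s+1)\gamma$. The best $\sigma$ is then $d+s$, so that
\begin{equation}\label{eq:params}
\gamma=\frac{d+s}{d+s+1},\qquad\beta=\frac{(s+1)(d+s)}{d+s+1}\ge s .
\end{equation}
Substituting, we find
\begin{equation}\label{eq:kappa}
\kappa(\hbar^s)=-d-\frac12\ln\frac{G(d+s)}{G(s)}.
\end{equation}
Inequality \eqref{eq:integral} and its sharpness follow from Theorem \ref{thm:precise}.

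\subsection{The optimal bound on the height}
Take $u_i$ and $c_i$ from Proposition \ref{prp:IN}. Let $f(x)=\|f\|_\infty=e^\Lambda$, so that $\Lambda\ge0$. Put
\[
h_*=\max_ih_i,\qquad\lambda=1+\frac\Lambda s-\ln h_*\ge1,\qquad\xi=|x| .
\]
By \eqref{eq:tangent} with $t=-\Lambda$, the numbers $q_i=1-\lambda h_i^2-\iprod{u_i}x$ are non-negative. By \eqref{eq:john},
\begin{equation}\label{eq:eps}
\epsilon:=\sum_ic_iq_i=d+s-\lambda s\ge0,\qquad\text{that is,}\qquad\Lambda=d+s\ln h_*-\epsilon .
\end{equation}
Let $r\in[0,1)$ be the largest root of $\lambda r^2+\xi r=\lambda-1$. We claim that
\begin{equation}\label{eq:r}
r^2\ge\frac{(\lambda-1)(\lambda-\epsilon)}{(s+1)\lambda^2}.
\end{equation}

\noindent\textit{Case 1: $\xi\ge1$.}
Put $y_i=\iprod{u_i}x/\xi$. Then $y_i\le1/\xi$ and $h_i^2\le1-y_i^2$, whence
\[
q_i\ge\lambda y_i^2-\xi y_i-(\lambda-1)=\lambda(y_i+r)(y_i-r'),\qquad r'=r+\xi/\lambda .
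\]
The quadratic polynomial here is non-positive at $1/\xi$, so $r'\ge1/\xi$. It follows that
\[
(y_i+r)(y_i-1/\xi)\le q_i/\lambda .
\]
Indeed, the left-hand side is non-positive if $y_i\ge-r$, and it is at most $(y_i+r)(y_i-r')$ otherwise. Summing with the weights $c_i$ gives $1-(d+s)r/\xi\le\epsilon/\lambda$. Multiply by $\lambda\xi r$, and use $\xi r=\lambda-1-\lambda r^2$ and $d+s=\lambda s+\epsilon$. The result is \eqref{eq:r}.

\smallskip
\noindent\textit{Case 2: $\xi<1$.}
Now $(\lambda r-\lambda+1)(r+1)=\lambda r^2+r-(\lambda-1)\ge0$, so $r\ge(\lambda-1)/\lambda$. Since $(\lambda-1)(s+1)=\lambda-\epsilon+d-1\ge\lambda-\epsilon$, inequality \eqref{eq:r} holds again.

\smallskip
Every $i$ satisfies $\lambda r_i^2+\xi r_i-(\lambda-1)\ge q_i\ge0$. Hence $r_i\ge r$ and $h_*^2\le1-r^2$. Let
\[
\lambda_0=\lambda+\frac\epsilon s=\frac{d+s}s,\qquad r_0^2=\frac{1-1/\lambda_0}{s+1},
\qquad\text{so that}\qquad1-r_0^2=\frac{s(d+s+1)}{(s+1)(d+s)}\ge\frac s{s+1}.
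\]
By \eqref{eq:r},
\[
(s+1)(r_0^2-r^2)\le\frac\epsilon{s\lambda\lambda_0}+\frac{\epsilon(\lambda-1)}{\lambda^2}\le\frac54\,\epsilon .
\]
Therefore
\[
s\ln h_*\le\frac s2\ln(1-r_0^2)+\frac s2\cdot\frac{r_0^2-r^2}{1-r_0^2}\le\frac s2\ln(1-r_0^2)+\frac58\,\epsilon .
\]
Together with \eqref{eq:eps}, this proves \eqref{eq:height}.

To see that the bound is attained, take $\gamma$ and $\beta$ from \eqref{eq:params} and $T_0$ from \eqref{eq:T0}. Consider the unit vectors $u_j=-T_0e_j/\gamma$, $j=1,\dots,d$, with weights $\gamma$, and the point $u_0=T_0\one/\beta$ with weight $\beta$. They satisfy \eqref{eq:john}, with $h_0^2=s/\beta=1-r_0^2$. The $d+1$ inequalities \eqref{eq:tangent} define the epigraph of a position $f$ of $E$, whose John function is $\hbar^s$. At the apex all of them are equalities. Their weighted sum gives $\|f\|_\infty=e^dh_0^s$.

\subsection{Even functions}
Let $f$ be even. Put $\nu_i=c_ir_i^2$ and $p_i=c_ih_i^2/s$, so that $\sum\nu_i=d$ and $\sum p_i=1$. By \eqref{eq:tangent}, on the set $K_t=\{f\ge e^{-t}\}$ we have
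\[
c_i|\iprod{u_i}x|\le q_i(t):=\nu_i+p_it+sp_i\ln h_i .
\]
In particular, $K_t$ is empty unless all $q_i(t)\ge0$. We use Ball's form of the Brascamp--Lieb inequality \cite{Ball91}: if unit vectors $\theta_i$ satisfy $\sum\nu_i\theta_i\otimes\theta_i=\id_d$, then the intersection of the strips $|\iprod{\theta_i}x|\le a_i$ has volume at most $\prod(2a_i)^{\nu_i}$. With $\theta_i=u_i/r_i$, it gives
\[
\vol K_t\le2^d\prod_i\bigl(r_iq_i(t)/\nu_i\bigr)^{\nu_i},
\]
where factors with $\nu_i=0$ are read as $1$. Since $e^{-t}=\prod h_i^{sp_i}e^{\nu_i-q_i(t)}$,
\[
\int_{\R^d}f=\int_\R e^{-t}\vol K_t\,dt\le2^d\prod_ir_i^{\nu_i}h_i^{sp_i}\int_\R\prod_i\phi_i(t)\,dt,
\qquad\phi_i=\Bigl(\frac{q_i}{\nu_i}\Bigr)^{\nu_i}e^{\nu_i-q_i}\chi_{\{q_i\ge0\}} .
\]
An index with $p_i=0$ contributes the factor $1$. If $p_i>0$, let $k_i=\nu_i/p_i$. Then
\[
r_i^2=\frac{k_i}{k_i+s},\qquad h_i^2=\frac s{k_i+s},\qquad\int_\R\phi_i^{1/p_i}=\Gamma(k_i+1)\,e^{k_i}k_i^{-k_i}.
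\]
H\"older's inequality with exponents $1/p_i$ yields $\ln\int f\le d\ln2+\sum_{p_i>0}p_iF(k_i)$, where
\[
F(k)=\ln\Gamma(k+1)+k-\frac k2\ln k-\frac{k+s}2\ln(k+s)+\frac s2\ln s .
\]
For $s\le1$ and $k>0$,
\[
F''(k)=\sum_{j\ge1}\frac1{(k+j)^2}-\frac1{2k}-\frac1{2(k+s)}<\frac1{k+1/2}-\frac1{2k}-\frac1{2(k+1)}<0 .
\]
Also $F'(k)\to0$ as $k\to\infty$. So $F$ is concave and increasing. As $\sum p_ik_i\le d$, we obtain $\int f\le2^de^{F(d)}$, which is \eqref{eq:even}.

Equality holds for the function defined by \eqref{eq:tangent} with the points $\pm\sqrt{d/(d+s)}\,e_j$. It is a position of $e^{-\|x\|_\infty}$.

Finally, $\hbar^s$ is also the John function of the indicator of $[-1,1]^d$, with the points $\pm e_j$ and $0$, and this indicator has integral $2^d$. By Stirling's formula, $e^{F(d)}\sim\sqrt{2\pi d}\,(s/(ed))^{s/2}$, which tends to zero for $s>1$. This completes the proof of Theorem \ref{thm:explicit}.

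\section{The reverse isoperimetric inequality}

As in \cite{Ball91}, a bound on the surface area follows from an inscribed copy of the reference object.

\begin{proof}[Proof of Theorem \ref{thm:iso}]
By Theorem \ref{thm:precise}, a translate of a suitable $f_T$ is above $e^\kappa w$. Translations change neither $S_w$ nor $h$, so assume that $f\ge e^\kappa w$ and $\int f=1$.

Let $(v,-p)$ be the outer unit normal of $C_f$ at a boundary point $(x,t)$. Splitting $\partial C_f$ into the graph and the vertical part, we see that
\[
\int_{\partial C_f}H(v,p)\,e^{-t}\,d\mathcal H^d=S_w(f)
\qquad\text{and}\qquad
\int_{\partial C_f}p\,e^{-t}\,d\mathcal H^d=1 .
\]
Apply \eqref{eq:support} to the tangent half-space at $(x,t)$, with $T=\id_d$, $a=0$ and $\tau=-\kappa$. It gives
\[
H(v,p)+\kappa p\le\iprod vx-pt .
\]
Integrate this against $e^{-t}$, and apply the divergence theorem to the field $e^{-t}(x,t)$. This is legitimate because the level sets of $-\ln f$ are compact and grow at most linearly. We obtain
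\[
S_w(f)+\kappa\le\int_{C_f}(d+1-t)\,e^{-t}\,dx\,dt=d-h(f).
\]
On the other hand, $h(E_T)=d-\ln|\det T|$ and $S_w(E_T)=H(T^{\top}\one,1)+\sum_j|T^{\top}e_j|$. By Lemma \ref{lem:sharp},
\[
\inf_T\bigl(S_w(E_T)+h(E_T)\bigr)=d-J(Z_E)=d-\kappa .
\]
This proves the first assertion.

Now take $w=\chi_{\ball}$. We have $\Per(f)\ge d+d\ln(\Per(f)/d)$, and \eqref{eq:kappa} gives $\kappa=-d-\frac12\ln G(d)$. So $\Per(f)+h(f)\le d-\kappa$ implies \eqref{eq:per}. The left-hand side of \eqref{eq:per} is invariant under dilations, and the elementary inequality just used is an equality when $\Per(f)=d$. Hence \eqref{eq:per} cannot be improved for $E$.
\end{proof}

\section{Discussions}

Several questions are not settled by our argument.
\begin{enumerate}
\item The bound \eqref{eq:precise} holds, with the same proof, for every radial proper log-concave $w$ that is positive in the open unit ball and vanishes outside $\ball$. We proved that it is attained only under the assumption that $\ln w$ is concave in $|x|^2$. Is $E$ extremal without this assumption? The first open case is $w=e^{-\alpha|x|}\chi_{\ball}$.

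\item Which even function maximizes $R_{\hbar^s}$ for $s>1$? Theorem \ref{thm:explicit} shows that the answer changes at $s=1$.

\item For a reference function that is not radial, one has to optimize over rotations as well. The John problem then ceases to be convex, and Lemma \ref{lem:certificate} is not available. This setting includes the volume ratio of two arbitrary convex bodies, on which our method gives no information.
\end{enumerate}

\appendix
\section{The Brascamp--Lieb inequality for exponentials}\label{sec:BL}

We prove Lemma \ref{lem:BL} by Barthe's transportation argument \cite{Barthe}. We use the standard inequality
\[
\det\sum_i\omega_it_i\,\theta_i\otimes\theta_i\ge\prod_it_i^{\omega_i}\qquad(t_i>0),
\]
which follows from the Cauchy--Binet formula and the inequality of arithmetic and geometric means.

Define $\varphi\colon(0,\infty)\to\R$ by $1-e^{-u}=\int_{-\infty}^{\varphi(u)}e^{-\pi r^2}dr$. Then $e^{-u}=\varphi'(u)\,e^{-\pi\varphi(u)^2}$, and $\varphi(u)\to-\infty$ as $u\to0$. On the convex set $\Omega$, consider the map
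\[
\Theta(y)=\sum_i\omega_i\,\varphi(\lambda_i(y))\,\theta_i .
\]
Its differential is positive definite, so it is injective. Moreover, $\det D\Theta\ge\prod\varphi'(\lambda_i)^{\omega_i}$, and
\[
\sum_i\omega_i\varphi(\lambda_i)^2-|\Theta|^2=\sum_i\omega_i\bigl(\varphi(\lambda_i)-\iprod\Theta{\theta_i}\bigr)^2\ge0 .
\]
Therefore
\[
\int_\Omega e^{-\sum\omega_i\lambda_i}\le\int_\Omega e^{-\pi|\Theta|^2}\det D\Theta\le\int_{\R^n}e^{-\pi|z|^2}dz=1 .
\]

In the case of equality, $\Omega$ is non-empty and $\varphi(\lambda_i)=\iprod\Theta{\theta_i}$ on $\Omega$ for all $i$. So every linear dependence $\sum\mu_i\theta_i=0$ implies $\sum\mu_i\varphi(\lambda_i)=0$ on $\Omega$. At a generic point of a facet of $\Omega$ exactly one $\lambda_i$ vanishes. Approaching such a point, we see that $\mu_i=0$ for every $i$ that defines a facet.

The polyhedron $\Omega$ contains no line, so its facet normals span $\R^n$. Any other $\theta_j$ would be a linear combination of them with all coefficients zero, which is impossible. Hence every $\lambda_i$ defines a facet, the $\theta_i$ are linearly independent, and $m=n$. \qed

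\end{document}
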